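\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\begin{center}
\LARGE \textbf{A Short Convergence Proof for a Finite Element\\ Method in Singular Stochastic Control}\\[0.3cm]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\noindent \textbf{Abstract:} Vieten and Stockbridge approximate the linear program of a one-dimensional
singular stochastic control problem by finite-dimensional programs, and show that the optimal values
converge. A short proof of their theorem is given. It combines compactness and a separating hyperplane
with the fact that only constants are subharmonic under every control. No regularity of the occupation
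measures or of the optimal control is assumed. As in the original argument, the discretization level
required for the measures depends on the number of constraints. An example shows that the theorem is
false without this dependence.

\section{Introduction}
\subsection{Motivation and Literature}
Let $X$ be a controlled process in a compact interval, satisfying
\begin{equation*}
 dX_t=b(X_t,u_t)\,dt+\sigma(X_t,u_t)\,dW_t+d\xi_t,\qquad X_0=x_0,
\end{equation*}
where the singular term $\xi$ reflects $X$, or makes it jump, at the endpoints. Minimizing a long-term
average or discounted cost amounts to solving a linear program over occupation measures, as shown by
Kurtz and Stockbridge \cite{KS}. Vieten and Stockbridge \cite{VS} make this program finite by testing its
constraint against $n$ cubic splines and by placing the measures on a grid of level $m$. Their main
result, \cite[Theorem 3.4]{VS}, says that the resulting values approximate the true one. The method is
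developed further in Vieten's thesis \cite{V} and, for unbounded state spaces, in \cite{VS2}.

The difficulty is that a feasible measure ceases to be feasible when it is rounded to a grid. The proof in
\cite{VS} approximates the relaxed control, lifts the density away from zero, estimates the error in the
constraints, and removes this error by inverting part of the constraint matrix. It requires a density that
is positive almost everywhere and a control that is continuous almost everywhere.

The proof given here does not construct a discrete solution. If there is none of the desired cost, then a
hyperplane certifies this. As $m\to\infty$ the certificates produce a nonconstant function that is
subharmonic under every control, and testing the constraint with its square shows that no such function
exists.

One point in the statement needs correction. As printed, \cite[Theorem 3.4]{VS} offers thresholds $N$ and
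$M$ that serve all $n\geq N$ and $m\geq M$. Its proof takes $M$ from \cite[Corollary 3.3]{VS}, which
concerns a fixed $n$, so the argument gives $M=M(n)$. This is the theorem we prove. The reading in which
$M$ is independent of $n$ is false, as Section~\ref{example} shows.

The ingredients have precedents. Compactness of normalized multipliers is a standard device in
semi-infinite programming, a subject surveyed by Shapiro \cite{S}. Closest in spirit is the work of
Gaitsgory and Rossomakhine \cite{GR} on deterministic control, where a similar two-stage approximation is
analyzed under the hypothesis that the homogeneous dual inequality has only trivial solutions. In discrete
time, Gaitsgory, Parkinson and Shvartsman \cite[Section 3]{GPS} derive this property from a controllability
condition and use it to bound the dual variables. We show that in the setting of \cite{VS} it follows from
feasibility alone, by means of a barrier of Hopf type \cite{PW} and the carr\'e du champ identity
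\cite{BGL}. The passage $n\to\infty$ is the compactness argument of \cite{VS} in shortened form. No result
of these works is used in the proofs.

The next subsection sets up the linear program, and Section~\ref{approximation} describes its
discretization. Section~\ref{convergence} contains the whole convergence proof. The example and a brief
outlook follow.

\subsection{Notation and Formalism}
The state space $E=[e_l,e_r]$ and the control space $U=[u_l,u_r]$ are compact intervals, and
$\partial E=\{e_l,e_r\}$. Fix $x_0\in E$ and a discount rate $\alpha\geq0$, where $\alpha=0$ stands for the
long-term average criterion. For $f\in C^2(E)$ put $Rf=-\alpha f(x_0)$ and
\begin{align*}
 Af(x,u)&=a(x,u)f''(x)+b(x,u)f'(x)-\alpha f(x), && (x,u)\in E\times U,\\
 Bf(x,u)&=\rho(x,u)f'(x)+\kappa(x,u)\bigl[f(\varphi(x,u))-f(x)\bigr], && (x,u)\in\partial E\times U.
\end{align*}
All coefficients are continuous, $a>0$, $\kappa\geq0$, and $\varphi$ takes values in $E$. Depending on the
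convention, $a$ is $\sigma^2/2$ or $\sigma^2$. The singular generators of \cite{VS} are the reflections
($\rho=\pm1$, $\kappa=0$) and the jumps ($\rho=0$, $\kappa=1$, with target $\varphi(x,u)=x+u$ or a fixed
point of $E$). The two endpoints may behave differently.

A \emph{pair} $\mu=(\mu_0,\mu_1)$ consists of finite nonnegative Borel measures $\mu_0$ on $E\times U$ and
$\mu_1$ on $\partial E\times U$. Their total masses are written $|\mu_0|$ and $|\mu_1|$. Since the
underlying spaces are compact, every weakly closed set of pairs with bounded masses is weakly compact.
Given continuous cost functions $c_0,c_1\geq0$, define
\begin{equation*}
 J(\mu)=\int c_0\,d\mu_0+\int c_1\,d\mu_1,\qquad D(f,\mu)=\int Gf\,d\mu_0+\int Bf\,d\mu_1,
\end{equation*}
where
\begin{equation*}
 Gf=Af-Rf=af''+bf'+\alpha\bigl(f(x_0)-f\bigr).
\end{equation*}
Both $J$ and $D(f,\cdot)$ are weakly continuous, and $G$ and $B$ annihilate constants. When $|\mu_0|=1$,
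the equation $D(f,\mu)=0$ is the usual constraint $\int Af\,d\mu_0+\int Bf\,d\mu_1=Rf$.

\begin{defn}
The infinite-dimensional linear program has feasible set and value
\begin{equation*}
 \mathscr{M}_\infty=\{\mu:\ |\mu_0|=1,\ D(f,\mu)=0\text{ for all }f\in C^2(E)\},\qquad
 J^*=\inf_{\mathscr{M}_\infty}J.
\end{equation*}
\end{defn}

\section{Approximation}\label{approximation}
\subsection{Discretization}
The scheme of \cite{VS} has three steps. The first bounds the singular mass. For $l>0$, let
$\mathscr{M}^l_\infty$ be the set of $\mu\in\mathscr{M}_\infty$ with $|\mu_1|\leq l$.

The second step keeps finitely many constraints. Throughout, $n$ ranges over the numbers $2^q+2$ with
$q\in\mathbb{N}$. Divide $E$ into $2^q$ equal intervals, and let $\mathscr{D}_n$ be the space of functions
in $C^2(E)$ that are cubic polynomials on each of them. These spaces increase with $n$. Their union is
dense in $C^2(E)$, as one sees by interpolating $f''$ piecewise linearly and integrating twice. The
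dimension of $\mathscr{D}_n$ is $n+1$, and we fix a basis $1,f_1,\ldots,f_n$. For instance, $f_1,\ldots,f_n$
may be any $n$ of the $n+1$ cubic B-splines, since the latter sum to $1$. Set
\begin{equation*}
 \mathscr{M}^l_n=\{\mu:\ |\mu_0|=1,\ |\mu_1|\leq l,\ D(f_k,\mu)=0\text{ for }k=1,\ldots,n\}.
\end{equation*}
As $D(1,\mu)=0$, every $\mu\in\mathscr{M}^l_n$ satisfies $D(f,\mu)=0$ for all $f\in\mathscr{D}_n$.

The third step discretizes the measures. Divide $E$ into $2^m$ equal cells $E_j$, and let $\lambda_j$ be the
uniform probability measure on $E_j$. Let $U^{(m)}$ be the uniform grid in $U$ with $2^{k_m}+1$ points,
where $k_m\to\infty$.

\begin{defn}
The \emph{elementary pairs of level $m$} are
\begin{equation*}
 (\lambda_j\otimes\delta_u,\,0)\quad\text{and}\quad(0,\,\delta_{(e,u)}),\qquad
 0\leq j<2^m,\quad e\in\partial E,\quad u\in U^{(m)}.
\end{equation*}
The set $\mathscr{M}^l_{n,m}$ consists of those members of $\mathscr{M}^l_n$ that are nonnegative linear
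combinations of elementary pairs of level $m$.
\end{defn}

These are exactly the discrete measures of \cite{VS}: the density and the relaxed control are constant on
each cell, and all controls lie in $U^{(m)}$.

\subsection{Assumptions}
We assume only that $\mathscr{M}_\infty\neq\emptyset$. This is part of the setting of \cite{VS}, where the
program has an optimal solution. The conditions on densities and controls in \cite[Section 2.2]{VS} are not
needed, and neither is any particular rate of growth of $k_m$.

\section{Convergence}\label{convergence}
\subsection{Statement of the main results}
With $\inf\emptyset=\infty$, and with the dependence on $l$ suppressed, write
\begin{equation*}
 J^*_\infty=\inf_{\mathscr{M}^l_\infty}J,\qquad J^*_n=\inf_{\mathscr{M}^l_n}J,\qquad
 J^*_{n,m}=\inf_{\mathscr{M}^l_{n,m}}J.
\end{equation*}
The first proposition deals with the constraints and the second with the measures.

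\begin{prop}\label{constraints}
If $\mathscr{M}^l_\infty\neq\emptyset$, then $J^*_n$ increases to $J^*_\infty$ as $n\to\infty$.
\end{prop}

\begin{prop}\label{measures}
Suppose that some $\bar\mu\in\mathscr{M}_\infty$ has $|\bar\mu_1|<l$. Then, for every $n$, the set
$\mathscr{M}^l_{n,m}$ is nonempty for all large $m$, and $J^*_{n,m}\to J^*_n$ as $m\to\infty$.
\end{prop}

Together they give the convergence theorem.

\begin{thm}\label{main}
Let $\epsilon>0$. For every sufficiently large $l$ there is an $N$, and for every $n\geq N$ there is an
$M=M(n)$, such that
\begin{equation*}
 |J^*-J^*_{n,m}|<\epsilon\qquad\text{for all }m\geq M.
\end{equation*}
If $J^*$ is attained at $\mu^*$, then any $l>|\mu_1^*|$ is large enough, whatever the value of $\epsilon$.
\end{thm}
\begin{proof}
Choose $\bar\mu\in\mathscr{M}_\infty$ with $J(\bar\mu)<J^*+\epsilon$, taking $\bar\mu=\mu^*$ if a minimizer
is given, and let $l>|\bar\mu_1|$. Then $J^*\leq J^*_\infty<J^*+\epsilon$. By
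Proposition~\ref{constraints}, $J^*_n$ lies in the open interval $(J^*-\epsilon,J^*+\epsilon)$ for all $n$
from some $N$ on. For each such $n$, Proposition~\ref{measures} puts $J^*_{n,m}$ in the same interval for all
large $m$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Proposition~\ref{constraints}]
The sets $\mathscr{M}^l_n$ are weakly compact and decrease with $n$. Their intersection is
$\mathscr{M}^l_\infty$, because $D(\cdot,\mu)$ is continuous on $C^2(E)$ and the splines are dense. Hence
$J^*_n$ is nondecreasing and at most $J^*_\infty$. If $\theta<J^*_\infty$, the nested compact sets
$\{\mu\in\mathscr{M}^l_n:J(\mu)\leq\theta\}$ have empty intersection. So they are empty for large $n$, and
then $J^*_n\geq\theta$.
\end{proof}

For the second proposition we need two lemmas, each proved by inserting one test function into the
constraint. The first replaces the positivity of the density that is assumed in \cite{VS}.

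\begin{lem}\label{support}
If $\mu\in\mathscr{M}_\infty$ and $I=(x_1,x_2)$ with $e_l<x_1<x_2<e_r$, then $\mu_0(I\times U)>0$.
\end{lem}
\begin{proof}
Let $r=x-e_l$ on $[e_l,x_1]$ and $r=e_r-x$ on $[x_2,e_r]$. For a constant $K$, take a nonnegative
$g\in C^2(E)$ that equals $r^2e^{Kr}$ on these two intervals, joining the pieces across $I$ with a smooth
cutoff. Outside $I\times U$ we have
\begin{equation*}
 Gg\geq Ag=e^{Kr}\bigl[2a+(4Ka\pm2b)\,r+(K^2a\pm Kb-\alpha)\,r^2\bigr].
\end{equation*}
This is positive once $K$ is large, since $\min a>0$ and $b$ is bounded. On $\partial E$ we have $g=g'=0$,
so $Bg=\kappa\,g(\varphi)\geq0$. Thus $\mu_0(I\times U)=0$ would give $D(g,\mu)>0$, contrary to
$\mu\in\mathscr{M}_\infty$.
\end{proof}

\begin{lem}\label{constant}
If $f\in C^2(E)$ satisfies $Gf\geq0$ on $E\times U$ and $Bf\geq0$ on $\partial E\times U$, then $f$ is
constant.
\end{lem}
\begin{proof}
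After adding a constant we may assume that $f\geq0$. Then
\begin{align*}
 G(f^2)&=2f\,Gf+2a(f')^2+\alpha\bigl(f(x_0)-f\bigr)^2\geq2a(f')^2,\\
 B(f^2)&=2f\,Bf+\kappa\bigl(f(\varphi)-f\bigr)^2\geq0.
\end{align*}
Take any $\mu\in\mathscr{M}_\infty$. We obtain $0=D(f^2,\mu)\geq2\int a(f')^2\,d\mu_0$. Since $a>0$ and $f'$
is continuous, Lemma~\ref{support} forces $f'\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{measures}]
Clearly $J^*_{n,m}\geq J^*_n$, and $J^*_n\leq J(\bar\mu)<\infty$. Fix $\theta>J^*_n$. It suffices to show that
$\mathscr{M}^l_{n,m}$ contains a pair of cost at most $\theta$ for all large $m$. For any pair $\mu$ put
\begin{equation*}
 \Psi(\mu)=\bigl(D(f_1,\mu),\ldots,D(f_n,\mu),\ J(\mu)-\theta|\mu_0|,\ |\mu_1|-l|\mu_0|\bigr)
 \in\mathbb{R}^{n+2}.
\end{equation*}
This map is linear and weakly continuous. Let $P_m$ be the convex hull of its values at the finitely many
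elementary pairs of level $m$, and let $Q=\{0\}^n\times(-\infty,0]^2$.

If $P_m$ meets $Q$, then some convex combination $\mu$ of elementary pairs has $\Psi(\mu)\in Q$. From
$|\mu_0|+|\mu_1|=1$ and $|\mu_1|\leq l|\mu_0|$ we get $|\mu_0|>0$. So $\mu/|\mu_0|$ lies in
$\mathscr{M}^l_{n,m}$ and costs at most $\theta$, as required.

Suppose, then, that $P_m\cap Q=\emptyset$ for infinitely many $m$. For each of these, separating the polytope
$P_m$ from the closed convex cone $Q$ gives a unit vector $y^{(m)}$ whose inner product is nonnegative with
every point of $P_m$ and nonpositive with every point of $Q$. In particular, its last two entries are
nonnegative. Along a subsequence, $y^{(m)}$ converges to a unit vector $y=(y_1,\ldots,y_n,s,t)$ with
$s,t\geq0$.

The meshes in $E$ and $U$ tend to zero, so each of the pairs $(\delta_{(x,u)},0)$ and $(0,\delta_{(e,u)})$,
with $x\in E$, $e\in\partial E$ and $u\in U$, is a weak limit of elementary pairs of level $m$. Therefore
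$y\cdot\Psi\geq0$ at all of them. With $f=\sum_{k=1}^n y_kf_k$, this reads
\begin{equation}\label{dual}
 Gf+s(c_0-\theta)-tl\geq0\ \text{ on }E\times U,\qquad Bf+sc_1+t\geq0\ \text{ on }\partial E\times U.
\end{equation}
For $\mu\in\mathscr{M}^l_n$, integrate these inequalities against $\mu_0$ and $\mu_1$, respectively, and add.
Since $D(f,\mu)=0$, the result is
\begin{equation*}
 s\bigl(J(\mu)-\theta\bigr)+t\bigl(|\mu_1|-l\bigr)\geq0.
\end{equation*}
The second term is never positive. Choosing $\mu$ with $J(\mu)<\theta$ therefore gives $s=0$, and then
$\mu=\bar\mu$ gives $t=0$. Now \eqref{dual} and Lemma~\ref{constant} show that $f$ is constant. As
$1,f_1,\ldots,f_n$ are linearly independent, it follows that $y=0$. This is impossible for a unit vector.
\end{proof}

\section{Example}\label{example}
We show that $M$ in Theorem~\ref{main} cannot be chosen independently of $n$. Take $E=[0,1]$, $U=[-1,1]$,
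$\alpha=0$, and reflection at both ends:
\begin{equation*}
 Af=f''+uf',\qquad Bf(0,u)=f'(0),\qquad Bf(1,u)=-f'(1),\qquad c_0(x,u)=x,\qquad c_1=0.
\end{equation*}

Consider the density $p(x)=\frac23(2-x)$ and the feedback control $u(x)=-1/(2-x)$. Since $up=p'$,
\begin{equation*}
 \int_0^1(f''+uf')\,p\,dx=p(1)f'(1)-p(0)f'(0).
\end{equation*}
Giving $\mu_1$ the masses $p(0)$ at $x=0$ and $p(1)$ at $x=1$ thus yields a member of
$\mathscr{M}^2_\infty$, which also meets the regularity assumptions of \cite{VS}. Its cost is
$\int_0^1xp\,dx=4/9$, so $J^*\leq4/9$.

Now let $n=2^q+2$ with $q\geq m+2$, and let $\mu\in\mathscr{M}^l_{n,m}$ for any $l$. On each cell $E_j$, the
state marginals of $\mu_0$ and of $u\,\mu_0$ have constant densities, say $p_j$ and $v_j$. Let $g$ be a
quadratic B-spline on the grid of level $q$ with support in $E$. It is positive in the interior of its
support, which consists of three consecutive grid intervals. An antiderivative $f$ of $g$ lies in
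$\mathscr{D}_n$ and has $Bf=0$, so
\begin{equation*}
 \sum_j\int_{E_j}(p_j\,g'+v_j\,g)\,dx=0.
\end{equation*}
Each cell contains at least four grid intervals. Placing the support of $g$ inside $E_j$ gives $v_j=0$ for
every $j$. Placing it across the common endpoint of $E_{j-1}$ and $E_j$ then gives $p_{j-1}=p_j$. Hence the
state marginal of $\mu_0$ is uniform, and $J(\mu)=1/2$. Consequently,
\begin{equation*}
 J^*_{n,m}-J^*\geq\frac1{18}\qquad\text{for every }l\text{, whenever }q\geq m+2.
\end{equation*}
For $l\geq2$ this is not caused by infeasibility. The uniform density, with the controls $\pm1$ equally
likely and with unit singular mass at each endpoint, belongs to $\mathscr{M}^l_{n,m}$.

\section{Outlook}
The proof of Proposition~\ref{measures} uses only two properties of the elementary pairs: there are finitely
many at each level, and they approximate every point mass. It therefore applies unchanged to other
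nonnegative trial densities with shrinking supports, such as piecewise linear hat functions, and to
nonuniform grids.

Like the argument in \cite{VS}, it gives no explicit bound on $M(n)$. The example shows that $m\geq q-1$ is
necessary in general. Whether a bound of the form $m\geq q+\mathrm{const}$ is sufficient is not decided here.

\end{document}
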